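\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\finish}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\begin{document}
\title{A short proof of nonuniqueness for nematic liquid crystal flows in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gong, Huang and Li showed that the nematic liquid crystal flow in a cylinder can have infinitely many weak solutions with the same smooth data. We give a short proof that uses neither finite time blowup nor a nonlinear barrier. If $\va$ is the angle of the director, an elementary identity for $\va+\sin\va$ reduces the problem to Hopf's lemma for a linear heat equation on an interval. The solutions are axisymmetric, have bounded energy, and undergo backward bubbling at any prescribed time.
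\end{abstract}

\section{Introduction}

Let $B_1^2$ be the unit disk and $\Omega=B_1^2\times[0,1]$. We study the system
\begin{equation}\label{lc}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot\big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_3\big),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. The unknowns are the velocity $u\in\R^3$, the pressure $P\in\R$ and the director $d\in\mathbb S^2$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Lin \cite{lin} introduced \eqref{lc} as a simplification of the Ericksen--Leslie model of nematic liquid crystals. In dimension two, global weak solutions with finitely many singular times exist and are unique in their class \cite{llw,lw10}. In dimension three, Lin--Wang \cite{lw16} obtained global weak solutions when the initial director lies in a hemisphere, Huang--Lin--Liu--Wang \cite{hllw} found finite time singularities, and Gong--Huang--Li \cite{ghl} proved nonuniqueness.

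We work in the setting of \cite{hllw,ghl}. Let $(r,\theta,z)$ be cylindrical coordinates, with orthonormal frame $\e^r,\e^\theta,\e^3$. The initial data are
\begin{equation}\label{data}
u_0=(x,y,-2z),\qquad d_0=\sin\va_0(r)\,\e^r+\cos\va_0(r)\,\e^3,
\end{equation}
where $\va_0\in C^\infty[0,1]$ and $\va_0^{(2k)}(0)=0$ for all $k\ge0$, so that $d_0$ is smooth on $\overline\Omega$. The boundary conditions, as in those papers, are
\begin{equation}\label{bc}
u=u_0\ \text{ on }\partial\Omega,\qquad d=d_0\ \text{ on }\partial B_1^2\times[0,1],\qquad d_z=0\ \text{ on }B_1^2\times\{0,1\}.
\end{equation}
A \emph{weak solution} satisfies \eqref{lc} in the sense of distributions and takes its data in the sense of trace. Our directors will not depend on $z$, so the last condition in \eqref{bc} is automatic.

The main theorem of \cite{ghl} asserts that, for some $\va_0$, there is more than one weak solution. We prove it in the following form, which includes the bounded energy and the backward bubbling obtained there.

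\begin{theorem}\label{main}
Let $\va_0$ be as above, with $0\le\va_0\le\pi$ and $0<\va_0(1)<\pi$; for instance, $\va_0(r)=r$. Then \eqref{lc}--\eqref{bc} has pairwise distinct, global, axisymmetric weak solutions $(u_0,d^\tau,P^\tau)$, $0\le\tau\le\infty$, with the following properties.
\begin{itemize}
\item[(i)] $\int_\Omega|\nabla d^\tau(t)|^2\,d\x$ is bounded uniformly in $t$ and $\tau$, and $d^\tau_t\in L^2(\Omega\times(0,\infty))$.
\item[(ii)] $d^\tau=d^\infty$ for $t\le\tau$. Each map $d^\tau(\cdot,t)$ is continuous, and its value on the axis $\{r=0\}$ is $\e^3$ for $t\le\tau$ and $-\e^3$ for $t>\tau$.
\item[(iii)] If $\tau<\infty$, then
$\displaystyle\lim_{t\downarrow\tau}\int_\Omega|\nabla d^\tau(t)|^2\,d\x=\int_\Omega|\nabla d^\tau(\tau)|^2\,d\x+8\pi.$
\end{itemize}
\end{theorem}

The mechanism behind the theorem comes from the heat flow of harmonic maps. Coron \cite{coron} found nonuniqueness for that flow in dimension three. On the disk, Bertsch--Dal Passo--van der Hout \cite{bdh} and Topping \cite{topping} obtained it by attaching a bubble to the solution, and Topping showed that this can happen spontaneously. Pisante \cite{pisante} used reverse bubbling to prescribe singularities on a symmetry axis, and D\'avila--del Pino--Wei \cite{dpw} constructed reverse bubbles without symmetry, by gluing.

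The difficulty in such a construction is to show that a bubble attached at a vanishing scale survives in the limit. Following \cite{bdh,topping}, the proof in \cite{ghl} does this with a supersolution made of two arctangent profiles, one with a scale governed by an ODE. It relies on a comparison principle for an equation that is singular at $r=0$, and on the local and global regularity theory of \cite{hllw}. Before the bubble is attached, the solution is also driven through a finite time blowup and then pushed down by further barriers.

Our proof needs none of these tools. We cut out the core $\{r\le\ve\}$ and impose the angle $\va=\pi$ on it. The key observation is that
\[
U(r,t)=\int_0^r(\va+\sin\va)(s,t)\,ds\qquad\text{satisfies}\qquad U_t+rU_r\ge U_{rr}.
\]
This inequality is linear, has no singular coefficient, and does not involve $\ve$. By Hopf's lemma, the limit as $\ve\to0$ has $U_r(0,t)>0$. Finite energy allows only the angles $0$ and $\pi$ on the axis, so the angle there is $\pi$. The symmetry $\va\mapsto\pi-\va$ then gives a second solution, with angle $0$ on the axis. We do not reprove the additional statements of \cite{ghl} on forward blowup and on smoothness up to the axis, which are not part of its main theorem.

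Several ingredients are borrowed. The ansatz is that of \cite{hllw}, and the idea of switching the value on the axis is from \cite{bdh,topping,ghl}. Cutting out the axis is a familiar device. The energy bound in Lemma \ref{axis} is classical (cf.\ \cite{vdh}), as is the Bogomolny quantity $q$ in Lemma \ref{key} (cf.\ \cite{ggt}). Passing to a radial primitive is a standard step for chemotaxis equations \cite{jl}. What we have not found in the literature is the identity \eqref{id} and the resulting linear comparison argument.

Section 2 reduces \eqref{lc} to a scalar equation. Section 3 solves that equation with a prescribed value at the origin, and Section 4 deduces Theorem \ref{main}.

\section{Axisymmetric solutions without swirls}

As in \cite{hllw}, we look for solutions of the form
\begin{equation}\label{ansatz}
u=u_0,\qquad d=\sin\va(r,t)\,\e^r+\cos\va(r,t)\,\e^3,
\end{equation}
where $\va$ solves
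\begin{equation}\label{eq}
\va_t+r\va_r=\va_{rr}+\frac{\va_r}{r}-\frac{\sin2\va}{2r^2}.
\end{equation}
For a continuous weight $\eta\ge0$ on $[0,1]$, put
\[
G(f)=f_r^2+\frac{\sin^2f}{r^2},\qquad E_\eta(f)=\int_0^1\eta\,G(f)\,r\,dr.
\]
We write $E=E_1$ and $\omega(r)=e^{-r^2/2}$, so that $E_\omega\le E\le2E_\omega$. Let $X$ be the set of $f\in H^1_{\rm loc}((0,1])$ with $0\le f\le\pi$ and $E(f)<\infty$.

\begin{lemma}\label{axis}
If $f\in X$, then $f(0):=\lim_{r\to0}f(r)$ exists and equals $0$ or $\pi$. Moreover,
\[
\int_0^\delta G(f)\,r\,dr\ge2|\cos f(\delta)-\cos f(0)|\qquad\text{for }0<\delta\le1.
\]
\end{lemma}

\pf We have $2|(\cos f)_r|\le rG(f)$. Hence $\cos f$, and therefore $f$, has a limit at $0$, and the inequality holds. Since $r^{-1}\sin^2f$ is integrable, $\sin f(0)=0$.
\finish

A \emph{finite energy solution} with initial value $a\in X$ is a continuous function $\va:(0,1]\times[0,\infty)\to[0,\pi]$ that solves \eqref{eq} in distributions on $(0,1)\times(0,\infty)$ and satisfies
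\[
\va(r,0)=a(r),\qquad\va(1,t)=a(1),\qquad\sup_{t\ge0}E(\va(t))+\int_0^\infty\!\!\int_0^1\va_t^2\,r\,dr\,dt<\infty.
\]
The equation then gives $\va_{rr}\in L^2((\delta,1)\times(0,T))$ for all $\delta,T>0$, so it holds almost everywhere. In particular, if we stop one finite energy solution and continue with another that starts from the value reached, the result is again a finite energy solution.

\begin{lemma}\label{reduction}
If $\va$ is a finite energy solution with initial value $\va_0$, then \eqref{ansatz} is a weak solution of \eqref{lc}--\eqref{bc}, with an axisymmetric pressure $P\in L^\infty(0,\infty;L^1(\Omega))$.
\end{lemma}

\pf Away from the axis, the chain rule gives $|\nabla d|^2=G(\va)$, $|d_t|=|\va_t|$ and
\[
d_t+u\cdot\nabla d-\Delta d-|\nabla d|^2d=\Big(\va_t+r\va_r-\va_{rr}-\frac{\va_r}r+\frac{\sin2\va}{2r^2}\Big)(\cos\va\,\e^r-\sin\va\,\e^3)=0.
\]
Multiply test functions by a cutoff $\zeta_\delta(r)$ with $\zeta_\delta=0$ for $r\le\delta$, $\zeta_\delta=1$ for $r\ge2\delta$ and $|\zeta_\delta'|\le2/\delta$. The gradients $\nabla\zeta_\delta$ are bounded in $L^2(\Omega)$ and have shrinking supports, so they tend weakly to $0$. Letting $\delta\to0$ shows first that $d\in L^\infty(0,\infty;H^1(\Omega))$, and then that the equation for $d$ holds across the axis. The data are attained because $\va$ is bounded and is continuous for $r>0$.

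Next, $\nabla\cdot u=0$, $u_t=\Delta u=0$ and $u\cdot\nabla u=\frac12\nabla|u|^2$. It remains to show that the divergence of the elastic stress is a gradient. With $h=\frac12(\va_r^2-r^{-2}\sin^2\va)$, we have
\[
\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\mathbb I_3=h\,(\e^r\otimes\e^r-\e^\theta\otimes\e^\theta)-\tfrac12G(\va)\,\e^3\otimes\e^3.
\]
The last term does not depend on $z$, so it is divergence free. For $g\in C_c^\infty(0,1)$,
\[
\nabla\cdot\big(g\,(\e^r\otimes\e^r-\e^\theta\otimes\e^\theta)\big)=\Big(g'+\frac{2g}r\Big)\e^r=\nabla(g-Kg),\qquad Kg(r):=2\int_r^1\frac{g(s)}s\,ds.
\]
By Fubini's theorem, $K$ is bounded on $L^1(r\,dr)$. By density, the first and last expressions therefore agree as distributions in $\Omega$ for every $g\in L^1(r\,dr)$. Taking $g=h(\cdot,t)$, we see that the momentum equation holds with $P=-\frac12|u_0|^2-h+Kh$.
\finish

Theorem \ref{main} will follow from the next result, which says that the value at the origin can be chosen freely, whatever the value of $a(0)$.

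\begin{theorem}\label{scalar}
Let $a\in X$ with $0<a(1)<\pi$, and let $\chi\in\{0,\pi\}$. There is a finite energy solution $\va$ with initial value $a$ such that, for every $t>0$,
\[
\va(0,t)=\chi\qquad\text{and}\qquad E_\omega(\va(t))\le E_\omega(a)+4.
\]
\end{theorem}

\section{Construction of solutions with a prescribed value at the origin}

We use two textbook facts about the equation $f_t=f_{rr}+c(r)f_r+g(r,f)$ on a compact interval $I$, where $c$ and $g$ are smooth and $g$ and $\partial_fg$ are bounded.
\begin{itemize}
\item[(A)] For any initial value in $H^1(I)$, with the boundary values held fixed, there is a global solution in $C([0,\infty);H^1(I))$. It is smooth on $I\times(0,\infty)$. See \cite[Chapter 3]{henry}.
\item[(B)] A classical subsolution lies below a classical supersolution if it does so on the parabolic boundary. If $g=0$, a solution with zero boundary values and nonnegative, nonzero initial value has a strictly positive inward derivative at both endpoints for all $t>0$. These are the maximum principle and Hopf's lemma \cite[Chapter 3]{pw}.
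\end{itemize}

The proof rests on the following computation.

\begin{lemma}\label{key}
Let $\va$ be a classical solution of \eqref{eq}, and set
\[
F=\va+\sin\va,\qquad q=\va_r+\frac{\sin\va}r,\qquad J=(1+\cos\va)\,q.
\]
Then
\begin{equation}\label{id}
F_t+rF_r=J_r+q^2\sin\va.
\end{equation}
In particular, if $0\le\va\le\pi$, then $F_t+rF_r\ge J_r$ and $J\ge F_r$.
\end{lemma}

\pf The right side of \eqref{eq} equals $q_r+r^{-1}(1-\cos\va)q$. Multiplying \eqref{eq} by $1+\cos\va$ gives
\[
F_t+rF_r=(1+\cos\va)q_r+\frac{\sin^2\va}r\,q=J_r+q\sin\va\,\Big(\va_r+\frac{\sin\va}r\Big),
\]
which is \eqref{id}. Finally, $J-F_r=r^{-1}(1+\cos\va)\sin\va$.
\finish

\noindent{\bf Proof of Theorem \ref{scalar}.}\quad
The substitution $\va\mapsto\pi-\va$ preserves the equation, the energies and the hypotheses. We may therefore assume $\chi=\pi$.

\step1 \emph{Approximation.} For small $\ve>0$, define
\[
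b_\ve(r)=\pi\quad\text{for }r\le\ve,\qquad b_\ve(r)=2\arctan\frac{\sqrt\ve}{r-\ve}\quad\text{for }r>\ve.
\]
For $s=r-\ve>0$ we have $\sin b_\ve=s|b_\ve'|\le r|b_\ve'|$, and so
\[
E(b_\ve)\le2\int_0^\infty\frac{4\ve\,(s+\ve)}{(\ve+s^2)^2}\,ds=4+2\pi\sqrt\ve.
\]
Let $a_\ve=\max(a,b_\ve)$. Then $a_\ve\to a$ locally uniformly on $(0,1]$, and $a_\ve(1)=a(1)$ for small $\ve$. Also $E_\omega(a_\ve)\le E_\omega(a)+E(b_\ve)$.

By (A), equation \eqref{eq} has a global solution $\va^\ve$ on $[\ve,1]$ with initial value $a_\ve$ and boundary values $\va^\ve(\ve,t)=\pi$, $\va^\ve(1,t)=a(1)$. The constants $0$ and $\pi$ are solutions, so $0\le\va^\ve\le\pi$ by (B). Extend $\va^\ve$ by $\pi$ to $r<\ve$; this costs no energy. Since $\va_{rr}+(r^{-1}-r)\va_r=(r\omega)^{-1}(r\omega\va_r)_r$, multiplying \eqref{eq} by $2r\omega\va^\ve_t$ and integrating yields
\begin{equation}\label{energy}
E_\omega(\va^\ve(t))+2\int_0^t\!\!\int_0^1(\va^\ve_t)^2\,\omega\,r\,dr\,dt'=E_\omega(a_\ve)\le E_\omega(a)+4+2\pi\sqrt\ve.
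\end{equation}

For each $\delta>0$, the maps $t\mapsto\va^\ve(t)$ are thus uniformly bounded in $H^1(\delta,1)$ and uniformly $\frac12$-H\"older continuous in $L^2(\delta,1)$. By the inequality $\|f\|_{L^\infty}^2\le C_\delta\|f\|_{L^2}\|f\|_{H^1}$, the functions $\va^\ve$ are equicontinuous on $[\delta,1]\times[0,\infty)$. Hence a subsequence converges locally uniformly on $(0,1]\times[0,\infty)$ to a function $\va$. The equation and the data at $t=0$ and $r=1$ pass to the limit. By \eqref{energy} and weak lower semicontinuity, $\va$ is a finite energy solution, and $E_\omega(\va(t))\le E_\omega(a)+4$ for every $t$.

\step2 \emph{A linear inequality.} Let $F$ and $J$ be as in Lemma \ref{key}, formed from $\va^\ve$, and put
\[
U(r,t)=U^\ve(r,t)=\int_0^rF(s,t)\,ds\ \ge0.
\]
The factor $1+\cos\va^\ve$ vanishes at $r=\ve$, so $J=F_r=0$ there. It follows that $U_t$, $U_r$ and $U_{rr}$ are continuous across $r=\ve$ for $t>0$. For $r>\ve$, we integrate $F_t+rF_r\ge J_r$ from $\ve$ to $r$. Since $\int_\ve^rsF_s\,ds=rU_r-U$, we get
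\[
U_t+rU_r-U\ge J\ge F_r=U_{rr}.
\]
For $r\le\ve$ we have $U=\pi r$, and $U_t+rU_r-U=0=U_{rr}$. As $U\ge0$, we conclude that
\begin{equation}\label{linear}
U^\ve_t+rU^\ve_r\ge U^\ve_{rr}\qquad\text{in }(0,1)\times(0,\infty).
\end{equation}

\step3 \emph{The value at the origin.} Since $a(1)>0$, we can fix a nonzero $V_0\in C_c^\infty(0,1)$ with $0\le V_0(r)\le\int_0^ra(s)\,ds$. Let $V$ solve
\[
V_t+rV_r=V_{rr},\qquad V(0,t)=V(1,t)=0,\qquad V(r,0)=V_0(r).
\]
Because $a_\ve\ge a$ and $U^\ve\ge0$, we have $U^\ve\ge V$ on the parabolic boundary. By \eqref{linear} and (B), $U^\ve\ge V$ everywhere. The function $V$ does not depend on $\ve$, so dominated convergence gives
\[
\frac1r\int_0^r(\va+\sin\va)(s,t)\,ds\ge\frac{V(r,t)}r.
\]
Fix $t>0$ and let $r\to0$. By Lemma \ref{axis} and Hopf's lemma,
\[
\va(0,t)+\sin\va(0,t)\ge V_r(0,t)>0.
\]
Since $\va(0,t)\in\{0,\pi\}$, this forces $\va(0,t)=\pi$.
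\finish

\section{Proof of the main theorem}

Note that $\va_0\in X$ and $\va_0(0)=0$. Let $\va^\infty$ be given by Theorem \ref{scalar} with $a=\va_0$ and $\chi=0$. For $0\le\tau<\infty$, apply the same theorem with $a=\va^\infty(\cdot,\tau)$ and $\chi=\pi$, and call the solution $\psi$. Then
\[
\va^\tau(r,t)=\begin{cases}\va^\infty(r,t),&t\le\tau,\\ \psi(r,t-\tau),&t>\tau,\end{cases}
\]
is a finite energy solution with initial value $\va_0$, and $E_\omega(\va^\tau(t))\le E_\omega(\va_0)+8$. Lemma \ref{reduction} turns it into a weak solution $(u_0,d^\tau,P^\tau)$. Since $\int_\Omega|\nabla d^\tau(t)|^2\,d\x=2\pi E(\va^\tau(t))$, property (i) holds. Property (ii) follows from the construction and Lemma \ref{axis}.

If $\tau<t<\sigma$, the continuous maps $d^\tau(\cdot,t)$ and $d^\sigma(\cdot,t)$ take opposite values on the axis, so they differ on a set of positive measure. The solutions are therefore pairwise distinct, which proves nonuniqueness.

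It remains to compute the jump in (iii), that is, to show $E(\psi(t))\to E(a)+4$ as $t\downarrow0$. Let $\eta\ge0$ be continuous. Since $\psi(0,t)=\pi$ for $t>0$, Lemma \ref{axis} gives
\[
E_\eta(\psi(t))\ge2\big(1+\cos\psi(\delta,t)\big)\min_{[0,\delta]}\eta+\int_\delta^1\eta\,G(\psi(t))\,r\,dr.
\]
As $t\downarrow0$, we have $\psi(t)\to a$ uniformly on $[\delta,1]$ and weakly in $H^1(\delta,1)$. Letting $t\downarrow0$ and then $\delta\to0$, and using $a(0)=0$, we find
\[
\liminf_{t\downarrow0}E_\eta(\psi(t))\ge E_\eta(a)+4\eta(0).
\]
The choice $\eta=1$ gives the lower bound. For the upper bound, take $\eta=2\omega-1\ge0$. Since $E=2E_\omega-E_\eta$ and $E_\omega(\psi(t))\le E_\omega(a)+4$,
\[
\limsup_{t\downarrow0}E(\psi(t))\le2\big(E_\omega(a)+4\big)-\big(E_\eta(a)+4\big)=E(a)+4.
\]
This proves (iii) and completes the proof of Theorem \ref{main}.
\finish

\end{document}
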